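\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rproj}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
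\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chen ranks formulas without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Koszul module with linear
resonance to decompose, in large degrees, along the components of its resonance.
For the Koszul module of a finitely generated $1$-formal group, we prove that this
happens precisely when the projective resonance scheme is reduced and its
components are disjoint. This removes the isotropy and separability hypotheses
from the Chen ranks formulas of Cohen--Schenck and Aprodu--Farkas--Raicu--Suciu.
For arbitrary Koszul modules the same equivalence holds when the cup product
has rank at most five on each component, and the bound five is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

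\section{Introduction}

The resonance variety of a finitely generated group $G$ records the pairs of
classes in $H^1(G,\C)$ whose cup product vanishes. The Chen ranks $\theta_q(G)$ are
the ranks of the lower central series quotients of $G/G''$. Suciu \cite{Su}
conjectured that for the group of a hyperplane arrangement and $q\gg 0$, the number
$\theta_q(G)$ is a sum of contributions from the components of the resonance.
In this paper we determine when a decomposition of this kind exists.

We use the algebraic framework of \cite{PS2,AFRS1}. Let $V$ be an $n$-dimensional
vector space over an algebraically closed field $\kk$ of characteristic zero, put
$S=\Sym(V)$, and let $K\subseteq\bw^2V$ be a subspace. The \emph{Koszul module}
$W(V,K)$ is the homology of the complex
\[
K\otimes S\xrightarrow{\ \delta_2\ }V\otimes S(1)\xrightarrow{\ \delta_1\ }S(2)
\]
given by the Koszul differentials. Write $K^\perp\subseteq\bw^2V^\vee$ for the
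annihilator of $K$. As in \cite{AFRW}, the \emph{centralizer} of $a\in V^\vee$ is
\[
C_a=\{b\in V^\vee: a\wedge b\in K^\perp\}.
\]
The \emph{resonance variety} $\RR(V,K)$ consists of $0$ and the vectors $a$ with
$\dim C_a\geq 2$. Away from the origin it is the support of $W(V,K)$, and the
\emph{projective resonance scheme} is
$\Rproj(V,K)=\operatorname{Proj}(S/\Ann W(V,K))$.

A subspace $P\subseteq V^\vee$ determines a quotient $\ol V=P^\vee$ of $V$, the image
$\ol K\subseteq\bw^2\ol V$ of $K$, and a surjection $W(V,K)\to W(\ol V,\ol K)$.
The number $\dim\ol K$ is the rank of the \emph{cup product}
$\phi\colon\bw^2V^\vee\to K^\vee$ on $\bw^2P$. One calls $P$ \emph{isotropic} if
$\ol K=0$, and \emph{separable} if $K^\perp\cap(P\wedge V^\vee)\subseteq\bw^2P$.
When the resonance is \emph{linear}, that is, when its non-zero irreducible components
$P_1,\dots,P_k$ are subspaces, we obtain a map
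\[
\Pi\colon W(V,K)\longrightarrow\bigoplus_{i=1}^k W(\ol V_i,\ol K_i).
\]

Cohen and Schenck \cite[Theorem A]{CS} proved the Chen ranks formula for $1$-formal
commutator-relators groups whose resonance components are isotropic, projectively
disjoint and reduced. Aprodu, Farkas, Raicu and Suciu
\cite[Theorems 1.1 and 1.2]{AFRS1} showed that if all $P_i$ are separable, then
$\Rproj(V,K)$ is reduced, its components are disjoint, and $\Pi$ is bijective in
large degrees. They also proved that reducedness implies separability when all
$P_i$ are isotropic. For components that are both isotropic and separable, the same
authors have since established the range $q\geq n-3$ \cite{AFRS2}, and have used it to
prove Suciu's conjecture \cite{AFRS3}. Our concern is with components that need be
neither isotropic nor separable.

\subsection{Locally separable resonance}
We regard elements of $\bw^2V$ as alternating forms on $V^\vee$. For a subspace
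$P\subseteq V^\vee$, let $\Syz(P)$ be the module of polynomial maps
$\sigma\colon P\to\ol K$ such that $\sigma(x)(x,c)=0$ for all $x,c\in P$. This is
the kernel of $\delta_2$ on $\ol K\otimes\Sym(\ol V)$. For $0\ne a\in P$, set
\[
\ol C_a=C_a\cap P,\qquad
D_a=\bigl\{\eta\in\bw^2P:\ \sigma(a)(\eta)=0\text{ for all }\sigma\in\Syz(P)\bigr\}.
\]
Both spaces depend only on $(\ol V,\ol K)$ and $a$. We say that $P$ is
\emph{locally separable} if
\begin{equation}\label{eq:locsep}
K^\perp\cap\bigl(\ol C_a\wedge V^\vee+D_a\bigr)\subseteq\bw^2P
\end{equation}
for every $0\neq a\in P$. Separable subspaces are clearly locally separable.

\begin{theorem}\label{thm:main}
Assume that $\RR(V,K)$ is linear, and consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every component $P_i$ is locally separable.
\item The map $\Pi$ is an isomorphism in all large degrees.
\item The scheme $\Rproj(V,K)$ is reduced and its components are disjoint.
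\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Conditions \textup{(a)} and \textup{(b)} are equivalent, and they imply \textup{(c)}.
\item If $\dim\ol K_i\leq 5$ for all $i$, the three conditions are equivalent.
\item If \textup{(c)} holds and $d=\max_i\dim P_i$, then
\[
\dim W_q(V,K)=\sum_{i=1}^k\dim W_q(\ol V_i,\ol K_i)+O(q^{d-3}).
\]
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{AFRS1}. The converse proved there is the
case $\dim\ol K_i=0$ of part (2), see Remark \ref{rem:special}. The bound in part (2)
is optimal. In Example \ref{ex:six} the resonance scheme is a reduced hyperplane
with $\dim\ol K=6$, and yet $\Pi$ has a non-zero kernel in every degree $q\ge 0$.

\subsection{Chen ranks of $1$-formal groups}
For a finitely generated group $G$, take $V=H_1(G,\C)$ and let $K^\perp$ be the
kernel of the cup product $\bw^2H^1(G,\C)\to H^2(G,\C)$. We write $W(G)$, $\RR(G)$
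and $\Rproj(G)$ for the associated objects. If $G$ is $1$-formal, then $\RR(G)$ is
linear \cite[Theorem B]{DPS}, and by \cite{PS1,SW1}
\begin{equation}\label{eq:chen}
\theta_q(G)=\dim W_{q-2}(G)\qquad\text{for }q\geq 2.
\end{equation}
Our principal result is that for such groups no bound on the cup product is needed.

\begin{theorem}\label{thm:groups}
Let $G$ be a finitely generated $1$-formal group. Then conditions
\textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent for the Koszul module $W(G)$.
\end{theorem}

\begin{corollary}\label{cor:chen}
Let $G$ be a finitely generated $1$-formal group whose resonance components
$P_1,\dots,P_k$ are projectively disjoint. Then
\[
\theta_q(G)\geq\sum_{i=1}^k\dim W_{q-2}(\ol V_i,\ol K_i)\qquad\text{for }q\gg 0.
\]
Equality holds for all $q\gg 0$ if and only if $\Rproj(G)$ is reduced.
\end{corollary}

An isotropic component of dimension $m$ contributes $(q-1)\binom{q+m-2}{q}$ to the sum.
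Thus the corollary removes the isotropy hypothesis from the theorem of Cohen and
Schenck, and supplies a converse. Reducedness is not automatic for $1$-formal groups,
as the upper McCool groups show \cite{SW2}. Nor can local separability be replaced by
separability: Example \ref{ex:surface} is a $1$-formal group which satisfies (a), (b)
and (c) but has a non-separable component. Our formulas are asymptotic, and we do not
obtain an effective range for $q$.

The proof of Theorem \ref{thm:groups} rests on a new constraint imposed by
$1$-formality. Products of twisted cocycles satisfy a linear differential equation
with simple poles at $0$ and $1$, and the same operator occurs in both residues
(Proposition \ref{prop:ode}). If (c) held and (b) failed, one residue would force this
operator to be singular and the other would force it to be invertible. The idea of
comparing the algebraic structures on the two sides of the exponential map comes from
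the work of Dimca, Papadima and Suciu \cite{DPS}. We carry out the comparison
with a derivation of a field of power series, a device familiar from Ax's work \cite{Ax}.

\section{Local presentations of Koszul modules}\label{sec:local}

\subsection{Differential forms}
We set up an affine version of the presentation in \cite[\S 2.3]{AFRS1}.
Write $W=W(V,K)$, and $dv=v\otimes 1\in V\otimes S$ for $v\in V$. If
$x\in V^\vee\otimes S$ is the tautological vector, then
\[
\delta_2\kappa=\kappa(x,\cdot),\qquad \delta_2(v\wedge w)=v\,dw-w\,dv .
\]

Fix $0\neq a\in V^\vee$ and let $(\OO,\mm)$ be the local ring of $V^\vee$ at $a$.
Choose $x_0\in V$ with $x_0(a)=1$, and put $H=\ker(x_0)\subseteq V^\vee$.
The kernel $\Omega$ of $\delta_1\colon V\otimes\OO\to\OO$ is free on the forms
\[
\xi_v=dv-\frac{v}{x_0}\,dx_0=\frac{1}{x_0}\,\delta_2(x_0\wedge v),
\]
where $v$ runs through a basis of $a^\perp\subseteq V$. We have
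$\delta_2(v\wedge w)=v\xi_w-w\xi_v$, and the localization of $W$ at $a$ is
$W_a=\Omega/\delta_2(K\otimes\OO)$.
Restriction of forms to $H$ identifies $\Omega$ with $H^\vee\otimes\OO$. Therefore,
for every $\OO$-module $M$,
\begin{equation}\label{eq:hom}
\Hom_\OO(W_a,M)=\{b\in H\otimes M:\ \phi(x\wedge b)=0\},
\end{equation}
where $b$ sends $\xi_v$ to $v(b)$. In particular, the dual of $W_a/\mm W_a$ is
\begin{equation}\label{eq:fibre}
F\coloneqq C_a\cap H\cong C_a/\kk a .
\end{equation}

\subsection{Restriction to a subspace}
Let $P\subseteq V^\vee$ be a subspace containing $a$, and let $U=P^\perp\subseteq V$.
A bar indicates an object attached to $(\ol V,\ol K)$. For instance,
$\ol\OO=\OO/U\OO$. We set
\[
N=\ker\bigl(W\to\ol W\bigr).
\]
Complete $x_0$ to a basis $x_0,\dots,x_{m-1},y_1,\dots,y_{n-m}$ of $V$, such that
the $y_j$ span $U$ and $x_i(a)=0$ for $i\geq 1$. Let $e_i,f_j$ be the dual basis, so
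that the $e_i$ span $P$. The kernel of $\Omega\to\ol\Omega$ is
\begin{equation}\label{eq:omegaprime}
\Omega'=\bigoplus_{i\geq1}U\OO\,\xi_{x_i}\ \oplus\ \bigoplus_j\OO\,\xi_{y_j}.
\end{equation}
Since $K\to\ol K$ is onto, we have
\begin{equation}\label{eq:N}
N_a=\Omega'\big/\bigl(\Omega'\cap\delta_2(K\otimes\OO)\bigr).
\end{equation}

Note that if $0\neq a\in\RR(V,K)$, then the linear space $C_a$ is contained in
$\RR(V,K)$, hence in one of its irreducible components.

\begin{lemma}\label{lem:support}
If $P\neq 0$ is a linear component of $\RR(V,K)$, then $\ol W$ has support $P$.
\end{lemma}

\begin{proof}
If $0\ne a\in P$ lies on no other component, then $C_a\subseteq P$, so
$\dim\ol C_a\geq2$ and $\ol W_a\neq0$ by \eqref{eq:fibre}. Such points are dense in $P$.
\end{proof}

\section{Locally separable subspaces}\label{sec:locsep}

\subsection{The fibres of the kernel}
We first observe that
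\begin{equation}\label{eq:CD}
\ol C_a\wedge P\subseteq D_a .
\end{equation}
Indeed, let $\sigma\in\Syz(P)$ and $c\in P$. Differentiating $\sigma(x,\cdot)=0$ in the
direction $c$ gives $\sigma(c,\cdot)+(\partial_c\sigma)(x,\cdot)=0$. At $x=a$ the
second term vanishes on $\ol C_a$, and so does the first.

\begin{proposition}\label{prop:fibre}
Let $P\subseteq V^\vee$ be a subspace and $0\neq a\in P$. Then
\[
(N_a/\mm N_a)^\vee\cong
\Bigl\{\omega=\sum_j b_j\wedge f_j:\ b_j\in\ol C_a,\ \ \omega\in K^\perp+D_a\Bigr\}.
\]
In particular, $N_a=0$ if and only if \eqref{eq:locsep} holds at $a$.
\end{proposition}

\begin{proof}
By \eqref{eq:omegaprime}, the classes of $y_j\xi_{x_i}$, for $i\geq1$, and of
$\xi_{y_j}$ form a basis of $\Omega'/\mm\Omega'$. Modulo $\mm\Omega'$ we have
\[
\delta_2(x_0\wedge y_j)\equiv\xi_{y_j},\qquad
\delta_2(x_i\wedge y_j)\equiv-y_j\xi_{x_i}\quad(i\geq 1),\qquad
\delta_2(y_j\wedge y_l)\equiv0 .
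\]
Hence the linear functionals on $\Omega'/\mm\Omega'$ correspond to the elements
$\omega=\sum b_j\wedge f_j$ with $b_j\in P$. The functional $\omega$ takes the value
$\kappa(\omega)$ on $\delta_2\kappa$, for $\kappa\in U\wedge V$. By \eqref{eq:N}, we
must decide when it vanishes on $\Omega'\cap\delta_2(K\otimes\OO)$.

Identify $\ol V$ with the span of the $x_i$, so that $\ol S\subseteq S$ and
$\bw^2V=\bw^2\ol V\oplus(U\wedge V)$. Write $\ol\kappa$ for the first component of
$\kappa$. Since $S=\ol S\oplus US$, the module $\Omega'\cap\delta_2(K\otimes\OO)$
is generated by two kinds of elements:
\begin{enumerate}[(i)]
\item $y\,\delta_2\kappa$, where $y\in U$ and $\kappa\in K$;
\item $\delta_2\kappa$, where $\kappa\in K\otimes\ol S$ and $\ol\kappa\in\Syz(P)$.
\end{enumerate}

In case (i), the identity
$y\,\delta_2(v\wedge w)=v\,\delta_2(y\wedge w)-w\,\delta_2(y\wedge v)$ gives
\[
y\,\delta_2\kappa\equiv y\,\delta_2\ol\kappa\equiv
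\delta_2\bigl(y\wedge\ol\kappa(a,\cdot)\bigr)\pmod{\mm\Omega'}.
\]
Thus $\omega$ kills these elements exactly when $\kappa(a,b_j)=0$ for all $j$ and all
$\kappa\in K$, that is, when all $b_j$ lie in $\ol C_a$.

In case (ii) we have $\delta_2\ol\kappa=0$. Hence
$\delta_2\kappa=\delta_2(\kappa-\ol\kappa)\equiv\delta_2(\kappa(a)-\ol\kappa(a))$,
and $\omega$ takes the value $\kappa(a)(\omega)$ on this element. The forms
$\kappa(a)$ so obtained are precisely the elements of $K$ which vanish on $D_a$.
Their common kernel is $K^\perp+D_a$. This proves the first statement.

By \eqref{eq:CD}, the space $\ol C_a\wedge V^\vee+D_a$ is the direct sum of
$\sum_j\ol C_a\wedge f_j$ and $D_a\subseteq\bw^2P$. The second statement follows.
\end{proof}

\subsection{Decomposition of Koszul modules}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Condition (b) says that $\Pi$ becomes an isomorphism after localizing at each $a\neq0$.

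Assume (a). If $0\neq a\in P_i$, then $W_a\cong W(\ol V_i,\ol K_i)_a$ by
Proposition \ref{prop:fibre}. So the ideal of $P_i$ annihilates $W_a$, and near $a$
the resonance scheme is the reduced space $P_i$. This proves (c). The other
summands in the target of $\Pi$ then vanish at $a$, and both sides vanish outside
the resonance. This proves (b).

Assume (b), and let $0\neq a\in\RR(V,K)$. By \eqref{eq:fibre}, the sum map
\[
\bigoplus_{i:\,a\in P_i}(C_a\cap P_i)/\kk a\longrightarrow C_a/\kk a
\]
is bijective. Every summand is non-zero by Lemma \ref{lem:support}. One of them is
the whole target, because $C_a$ lies in a component. Hence $a$ lies on a single
$P_i$, and $W_a\to W(\ol V_i,\ol K_i)_a$ is an isomorphism. Now (a) follows from
Proposition \ref{prop:fibre}.
\end{proof}

\begin{remark}\label{rem:special}
Local separability is easy to describe in the following two cases.

(1) Suppose that $a\wedge P\subseteq K^\perp$ for some $0\neq a\in P$. Then
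$\ol C_a=P$, so $P$ is locally separable if and only if it is separable. This applies to
all isotropic subspaces. Moreover, two distinct isotropic components $P,Q$ of a linear
resonance are projectively disjoint, since $0\neq a\in P\cap Q$ gives
$P+Q\subseteq C_a$. Theorem \ref{thm:main}(2) thus includes
\cite[Theorem 1.1(2)]{AFRS1}.

(2) Suppose that $\ol K$ is spanned by a non-degenerate form on $P$. Then
$\Syz(P)=0$, so $D_a=\bw^2P$, and the $\ol C_a$ range over all hyperplanes of $P$.
Hence $P$ is locally separable if and only if every non-zero tensor in the image of
\[
K^\perp\cap(P\wedge V^\vee)\longrightarrow P\otimes(V^\vee/P)
\]
has rank $\dim P$. Separability requires this image to be zero.
\end{remark}

\section{Reduced components of the resonance}\label{sec:reduced}

\subsection{Syzygies attached to the annihilator}
Let $0\neq a\in P$. Throughout this section we assume that
\begin{equation}\label{eq:hyp}
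W_a\neq0\qquad\text{and}\qquad U\cdot W_a=0 .
\end{equation}
Condition (c) says that \eqref{eq:hyp} holds at all non-zero points of all components.
Under this assumption $W_a$ is an $\ol\OO$-module, and by \eqref{eq:omegaprime}
the submodule $N_a$ is generated by the classes of the $\xi_y$, for $y\in U$.
Moreover $C_a\subseteq P$, because near $a$ the resonance is contained in $P$.

\begin{lemma}\label{lem:kappa}
For $y\in U$ and $v\in a^\perp$, there is an element
$\kappa=\kappa_{y,v}\in K\otimes\ol\OO$, homogeneous of degree zero, with the
following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\kappa(x,\cdot)=0$ in $V\otimes\ol\OO$.
\item If $M$ is an $\ol\OO$-module and $b\in V^\vee\otimes M$ satisfies
$\phi(x\wedge b)=0$, then
\begin{equation}\label{eq:kappa}
\kappa(c,b)=y(c)\,\xi_v(b)\qquad\text{for all }c\in V^\vee .
\end{equation}
\end{enumerate}
\end{lemma}

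\begin{proof}
The class of $y\,\delta_2(x_0\wedge v)$ in $W$ is homogeneous and vanishes in $W_a$.
It is therefore killed by a homogeneous polynomial $g$ with $g(a)\neq0$. Dividing
by $gx_0$, we find $\tilde\kappa\in K\otimes\OO$, homogeneous of degree zero, with
$\tilde\kappa(x,\cdot)=y\,\xi_v$. Its image $\kappa$ in $K\otimes\ol\OO$ satisfies (1).
Differentiating in the direction $c$ gives
\[
\tilde\kappa(c,\cdot)+(\partial_c\tilde\kappa)(x,\cdot)\equiv y(c)\,\xi_v\pmod{U}.
\]
As $\partial_c\tilde\kappa\in K\otimes\OO$, the second term vanishes on $b$.
\end{proof}

\begin{lemma}\label{lem:sym}
We have $N_a\cdot W_a=0$ in the symmetric algebra of $W_a$ over $\ol\OO$.
\end{lemma}

\begin{proof}
Let $M$ be this algebra, and let $b\in H\otimes M$ correspond under \eqref{eq:hom}
to the inclusion of $W_a$. Formula \eqref{eq:kappa} extends by linearity to
$c\in V^\vee\otimes M$. For $c=b$ it reads $0=y(b)v(b)=\xi_y\cdot\xi_v$.
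\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
As the components are disjoint, $\Pi$ is onto in large degrees, and at
$0\neq a\in P=P_i$ its kernel is $N_a$. The $\ol\OO$-module $W_a$ has positive rank.
So its localization at a prime $\mathfrak p$ of height at most one has a free direct
summand of rank one. A generator of that summand is a non-zero-divisor in the
symmetric algebra, whence $(N_a)_{\mathfrak p}=0$ by Lemma \ref{lem:sym}.
Thus $\ker\Pi$ has Krull dimension at most $d-2$.
\end{proof}

\subsection{Components on which the cup product has small rank}
In view of Proposition \ref{prop:fibre}, the next statement proves
Theorem \ref{thm:main}(2).

\begin{theorem}\label{thm:five}
Let $P$ be a linear component of $\RR(V,K)$, and assume that \eqref{eq:hyp} holds at
$0\neq a\in P$. If $N_a\neq0$, then $\dim\ol K\geq6$.
\end{theorem}

\begin{proof}
Let $\mu=\dim F$ be the minimal number of generators of $W_a$, and let $r\geq1$ be its
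rank over $\ol\OO$. Lemma \ref{lem:sym} shows that $N_a$ is torsion, so $\ol W_a$ also has
rank $r$. Let $\rho$ be the rank of $\Syz(P)$, and let $\gamma=m-1-\mu$ be the codimension
of $C_a$ in $P$. The exact sequence
\[
0\to\Syz(P)_a\to\ol K\otimes\ol\OO\to\ol\Omega\to\ol W_a\to0
\]
gives
\begin{equation}\label{eq:count}
\dim\ol K=\rho+(\mu-r)+\gamma .
\end{equation}

\emph{Step 1: $\mu-r\geq2$, and hence $\mu\geq3$.}
If $\mu=r$, then $W_a$ is free, and Lemma \ref{lem:sym} gives $N_a=0$. Suppose that
$\mu=r+1$. The ring $\ol\OO$ is factorial, so
\[
\Sym(W_a)=\ol\OO[X_1,\dots,X_\mu]/(\mathfrak a\cdot L),
\]
where $\mathfrak a\subseteq\ol\OO$ is an ideal and $L$ is a linear form with coprime
coefficients. The element $L$ is prime, and since $\mu\geq2$, it fails to divide some
$X_i$. If a linear form $L'$ represents an element of $N_a$, then
$L'X_i\in(\mathfrak a\cdot L)$ by Lemma \ref{lem:sym}. It follows that $L'=\alpha L$
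with $\alpha\in\mathfrak a$. Again $N_a=0$, contrary to our assumption.

\emph{Step 2: $\rho\geq2$.}
By Proposition \ref{prop:fibre}, the space $K^\perp$ contains an element
$\omega=\sum b_j\wedge f_j+\eta$, with $\eta\in D_a$ and with $b_j\in C_a$ not all zero.
The image of $\kappa_{y,v}$ in $\ol K\otimes\ol\OO$ lies in $\Syz(P)_a$, so
$\kappa_{y,v}(a)$ vanishes on $\eta$. Using \eqref{eq:kappa} we find
\[
0=\kappa_{y_j,v}(a)(\omega)=-v(b_j)\qquad\text{for all }v\in a^\perp .
\]
Thus $\omega=a\wedge f+\eta$ for some $f\notin P$.

Choose $y\in U$ with $y(f)=1$, and let $\sigma_v\in\Syz(P)_a$ be the image of
$\kappa_{y,v}$. Let $b\in F$ be such that $\kappa_{y,v}$ is defined at the point
$a+b$ of $P$. Since $a\in C_{a+b}$, the identity in the proof of
Lemma \ref{lem:kappa} gives $\kappa_{y,v}(a+b)(f,a)=-v(b)$ for $b$ near $0$.
As $\kappa_{y,v}(a+b)$ vanishes on $\omega$, we conclude that
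\begin{equation}\label{eq:sigma}
\sigma_v(a+b)(\eta)=-v(b).
\end{equation}
Define $T\colon\Syz(P)_a\to F^\vee$ by sending $\sigma$ to the differential at $a$ of
the function $\sigma(\eta)$, restricted to $F$. By \eqref{eq:sigma}, the map $T$ is onto.
It kills $\mm\Syz(P)_a$, because $\eta\in D_a$. So $\Syz(P)_a$ needs at least three
generators. This module is reflexive, being the kernel of a map of free modules.
A reflexive module of rank one over a factorial ring is free, and therefore $\rho\geq2$.

\emph{Step 3.} If $\gamma\geq2$, the theorem follows from \eqref{eq:count}. Suppose that
$\gamma\leq1$. Then $C_a\wedge P=\bw^2P$, so by \eqref{eq:CD} every
$\sigma\in\Syz(P)_a$ vanishes at $a$. Write
$\sigma(a+z)=\sigma^{(1)}(z)+\sigma^{(2)}(z)+\cdots$ for its Taylor series, where $z\in P$.
The quadratic part of the syzygy equation is
\[
\sigma^{(1)}(z)(z,\cdot)=-\sigma^{(2)}(z)(a,\cdot).
\]
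The left side vanishes on $z$ and the right side on $C_a$. For general $z$ these span
$P$, so both sides are identically zero. This means that $\sigma^{(1)}$ is an alternating
$3$-form on $P$, all of whose contractions lie in $\ol K$.

Since $T(\sigma)$ depends only on $\sigma^{(1)}$, such $3$-forms span a space of dimension
at least $\mu\geq3$. Choose three of them with distinct leading monomials in the
lexicographic order. If $x_i\wedge x_j\wedge x_l$ is one of these monomials, contraction
with $e_i$, $e_j$ and $e_l$ shows that its three quadratic factors are leading monomials
of elements of $\ol K$. Two distinct triples share at most one pair, so three distinct
triples contain at least six pairs. Hence $\dim\ol K\geq6$.
\end{proof}

\section{Koszul modules of $1$-formal groups}\label{sec:formal}

In this section $\kk=\C$, and $(V,K)$ comes from a finitely generated $1$-formal group $G$.

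\subsection{A differential equation for cup products}
Fix a subspace $P\subseteq V^\vee$, a point $0\neq a\in P$, and $x_0$ and $H$ as in
Section \ref{sec:local}. Fix also an integer $\ell\geq0$, and let $R$ be the quotient of
$\Sym((P\cap H)^\vee)$ by the forms of degree greater than $\ell$. Let
$\varepsilon\in(P\cap H)\otimes R_1$ be the tautological vector. The substitution
$x=a+\varepsilon$ makes $R$ a quotient of $\ol\OO$. Consider the $R$-module
\[
M=\Hom_\C(R,\C)=\bigoplus_jM_j,\qquad M_j=R_j^\vee,
\]
in which $R_1M_j\subseteq M_{j-1}$, and the finite-dimensional $R$-module
\[
Z=\Hom_\OO(W_a,M)=\{b\in H\otimes M:\ \phi((a+\varepsilon)\wedge b)=0\}.
\]
We write $\langle\ \rangle$ for evaluation at $1$ on $M$, and for evaluation at
$1\otimes1$ on $M\otimes M$. We write $\varepsilon_1,\varepsilon_2$ for the two copies of
$\varepsilon$ with coefficients in $R\otimes R$.

Call $\kappa\in K\otimes\ol\OO$ \emph{admissible} if it is homogeneous of degree zero
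and $\kappa(x,\cdot)=0$ in $V\otimes\ol\OO$. Such an element defines bilinear forms on $Z$,
\begin{equation}\label{eq:Theta}
\Theta_s(b,b')=\bigl\langle\kappa\bigl(a+s\varepsilon_1+(1-s)\varepsilon_2\bigr)(b,b')\bigr\rangle ,
\end{equation}
which depend polynomially on $s$. Here the value of $\kappa$ lies in
$K\otimes R\otimes R$, and applying it to $(b,b')$ gives an element of $M\otimes M$.

\begin{proposition}\label{prop:ode}
Given finitely many admissible elements, there is a $\C$-linear operator $E$ on $Z$
such that
\begin{equation}\label{eq:leibniz}
E(wb)=w(Eb-b)\qquad\text{for }w\in R_1,\ b\in Z,
\end{equation}
and such that the forms attached to each of these elements satisfy
\begin{equation}\label{eq:ode}
\frac{d}{ds}\Theta_s(b,b')=\frac{\Theta_s(Eb,b')}{s}-\frac{\Theta_s(b,Eb')}{1-s}.
\end{equation}
\end{proposition}

We prove this in \S\ref{sub:proof}. First we deduce a local form of
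Theorem \ref{thm:groups}.

\begin{theorem}\label{thm:local}
Let $P\subseteq H^1(G,\C)$ be a subspace and let $0\neq a\in P$. If the ideal of $P$
annihilates $W(G)_a$, then $W(G)_a\to W(\ol V,\ol K)_a$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose that $N_a\neq0$. Then \eqref{eq:hyp} holds, and $\xi_y\neq0$ in $W_a$ for some
$y\in U$. Since $\xi_y$ is a homogeneous element of $W[x_0^{-1}]$, it remains non-zero
in $W_a/(x_0-1)W_a$. By Krull's intersection theorem, we may choose $\ell$ so that
$\xi_y$ is non-zero in $W_a\otimes_\OO R$. This space is dual to $Z$. So the linear functional
\[
\lambda\colon Z\to\C,\qquad\lambda(b)=y(\langle b\rangle),
\]
is non-zero.

Let $E$ be the operator given by Proposition \ref{prop:ode} for the elements
$\kappa_{y,v}$ of Lemma \ref{lem:kappa}, where $v$ runs through a basis of $a^\perp$.
By \eqref{eq:kappa}, the forms attached to $\kappa_{y,v}$ satisfy
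\begin{equation}\label{eq:ends}
\Theta_0(b,b')=\lambda(b)\,v(\langle b'\rangle),\qquad
\Theta_1(b,b')=-v(\langle b\rangle)\,\lambda(b').
\end{equation}

The subspace of $Z$ killed by $R_1$ is $Z\cap(H\otimes M_0)=F$. It is non-zero, and it is
stable under $E$ by \eqref{eq:leibniz}. Moreover $\lambda$ vanishes on $F$, since
$F\subseteq P$. Let $b'\in F$ be an eigenvector of $E$, with eigenvalue $\beta$.
Choose a basis element $v$ with $v(b')\neq0$, and rescale $b'$ so that $v(b')=1$.
The polynomial $g(s)=\Theta_s(\cdot,b')$, with values in $Z^\vee$, satisfies
\[
\frac{dg}{ds}=\frac{g\circ E}{s}-\frac{\beta\,g}{1-s},\qquad g(0)=\lambda\neq 0,\qquad g(1)=0,
\]
by \eqref{eq:ode} and \eqref{eq:ends}. Taking the residue at $s=0$ gives
\begin{equation}\label{eq:singular}
\lambda\circ E=0 .
\end{equation}
Comparing the terms of lowest order at $s=1$ shows that $\beta$ is the order of
vanishing of $g$ there. Hence all eigenvalues of $E$ on $F$ are positive integers.

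Now let $b\in Z$ be any eigenvector of $E$, with eigenvalue $\alpha$. There is a
product $w$ of $j\geq0$ elements of $R_1$ such that $0\neq wb\in F$. By
\eqref{eq:leibniz}, the vector $wb$ has eigenvalue $\alpha-j$. So $\alpha$ is a positive
integer as well. Thus $E$ is invertible, which contradicts \eqref{eq:singular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups} and Corollary \ref{cor:chen}]
By Theorem \ref{thm:main}(1), we need only show that (c) implies (a). This follows from
Theorem \ref{thm:local} and Proposition \ref{prop:fibre}. If the components are
projectively disjoint, then $\Pi$ is onto in large degrees. In view of \eqref{eq:chen},
this gives the inequality in the corollary, and shows that equality for $q\gg0$ is
condition (b).
\end{proof}

\subsection{Two lemmas}
Let $\hh$ be the holonomy Lie algebra of $G$, that is, the free Lie algebra on $V$ modulo
the ideal generated by $K$. The $1$-formality of $G$ means that its Malcev Lie algebra is
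isomorphic to the completion of $\hh$, by a filtered isomorphism which can be taken to
induce the identity on $V$ \cite[\S2]{DPS}. By \cite[Appendix A]{Qu}, this amounts to an
isomorphism of complete Hopf algebras
\begin{equation}\label{eq:formality}
\widehat{\C[G]}\cong\widehat{U(\hh)},\qquad g\longmapsto1+[g]+\cdots .
\end{equation}

Put $\Lambda=\C[[t,u]]$ and let $\F$ be its field of fractions. Call a representation
of $G$ or of $\hh$ on a finitely generated free $\Lambda$-module \emph{small} if the
augmentation ideal acts nilpotently modulo $(t,u)$. Small representations extend
continuously to the completions. So \eqref{eq:formality} identifies the small
representations of $G$ with those of $\hh$. The identification preserves underlying
modules, morphisms, tensor products, and the property of having matrices with entries
in $\C[[t]]$.

Let $Q$ be a small representation on which $\hh$ acts through commuting operators,
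given by $\varrho\in V^\vee\otimes\End(Q)$. Then $g\in G$ acts by $\exp\varrho([g])$.
The $1$-cocycles of $\hh$ with values in $Q$ form the module
\[
Z^1(Q)=\{b\in V^\vee\otimes Q:\ \phi(\varrho\wedge b)=0\},
\]
and the coboundaries are the elements $\varrho\,p$ with $p\in Q$. We also set
\[
B^2(Q)=\{\phi(\varrho\wedge c):\ c\in V^\vee\otimes Q\}\subseteq K^\vee\otimes Q .
\]
A cocycle is the same as an upper triangular representation on $Q\oplus\Lambda$ whose
diagonal blocks are $Q$ and the trivial representation. We therefore have a
$\Lambda$-linear bijection $b\mapsto\hat b$ from $Z^1(Q)$ to $Z^1(G,Q)$, natural in $Q$.

For $s\in(t,u)$, let $M(s)$ be the module $M\otimes\Lambda$ with
$\varrho=sa+\varepsilon$. The representation $M(s)\otimes M(s')$ has
$\varrho=(s+s')a+\varepsilon_1+\varepsilon_2$, so it depends only on $s+s'$.

\begin{lemma}\label{lem:cup}
Let $b_j\in Z^1(M(s_j))$ and $b'_j\in Z^1(M(s'_j))$ be finitely many cocycles, with
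$s_j+s'_j$ independent of $j$, and put $Q=M(s_j)\otimes M(s'_j)$. Then
\[
\sum_j\phi(b_j\wedge b'_j)\in B^2(Q)\quad\Longleftrightarrow\quad
\sum_j\hat b_j\cup\hat b'_j=0\ \text{ in }H^2(G,Q).
\]
The same holds after extending scalars from $\Lambda$ to $\F$.
\end{lemma}

\begin{proof}
Put $Q'=\bigoplus_jM(s'_j)$. The $b'_j$ define an extension of $\Lambda$ by $Q'$.
Tensoring the extension defined by $b_j$ with $M(s'_j)$, for each $j$, we obtain an
extension of $Q'$ by $Q$. On the group side, these two extensions are built in the same
way from the $\hat b'_j$ and the $\hat b_j$. Each of the two conditions says that they
occur as the quotient and the subrepresentation of a block upper triangular
representation on $Q\oplus Q'\oplus\Lambda$. Indeed, the corner block is, up to sign, a
cochain bounding the given sum. Such a representation is small, so the conditions are
equivalent.

The last assertion follows by clearing denominators. This is possible on the group side
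because a $1$-cochain with prescribed coboundary is determined by its values on a
finite generating set.
\end{proof}

The second lemma will allow us to make the operator $E$ independent of parameters.

\begin{lemma}\label{lem:constant}
Let $\Sigma,\Sigma'\subseteq\F$ be infinite sets. Let $T_0$ be a column vector and
$T_1,T_2$ matrices, all of whose entries are homogeneous polynomials of the same degree
$d$ in $\F[z,z']$. Suppose that there are vector-valued functions $p$ on $\Sigma$ and $p'$
on $\Sigma'$ with
\[
T_0(s,s')=T_1(s,s')\,p(s)+T_2(s,s')\,p'(s')\qquad\text{for all }s\in\Sigma,\ s'\in\Sigma'.
\]
Then there are constant vectors $p_0,p'_0$ such that $T_0=T_1p_0+T_2p'_0$ identically.
\end{lemma}

\begin{proof}
Consider a possibly infinite system of linear equations in finitely many unknowns, with
coefficients in $\F[z]$. If it is solvable for infinitely many values of $z$, then it is
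solvable over $\F(z)$. Otherwise some finite combination of the equations would read
$0=g(z)$, with $g$ a non-zero polynomial.

Apply this to the equations for $p'$, indexed by $s\in\Sigma$. We may then assume that
$p'$ is a rational function of $z'$, and that for each $s\in\Sigma$ the equation holds
identically in $z'$. Clear denominators, compare the coefficients of the powers of $z'$,
and apply the same remark to $p$. We obtain a solution with $p(z)$ and $p'(z')$ both
rational. Finally, replace $(z,z')$ by $(\tau z,\tau z')$, expand in Laurent series in
$\tau$, and take the coefficient of $\tau^d$. This shows that the constant terms of the
Laurent series of $p$ and $p'$ at $0$ form a solution.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ode}}\label{sub:proof}
\emph{Step 1: a derivation.}
Let $\F_0\subseteq\F$ be the subfield generated by $\C((t))$ and the series $e^{cu}$, for
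$c\in\C$. The series $u^je^{cu}$ are linearly independent over $\C$, hence over $\C((t))$.
So $u$ is transcendental over $\F_0$, and there is a derivation $\partial$ of $\F$ with
\[
\partial(\F_0)=0,\qquad\partial u=1 .
\]
From now on we extend scalars to $\F$, and let $\partial$ act on coordinates with respect
to complex bases.

Let $s\in\C t+\C u$. An element $g\in G$ acts on $M(s)$ by
$e^{s\,a(g)}\exp\varepsilon([g])$, a matrix with entries in $\F_0$. Hence $\partial$ commutes with the
coboundary operator on group cochains with values in $M(s)$, or in a tensor product of two
such modules. It also satisfies the Leibniz rule for cup products. Define an operator
$\nabla$ on $Z^1(M(s))$ by
\[
\widehat{\nabla b}=\partial\hat b .
\]
Then $\nabla(cb)=(\partial c)b+c\nabla b$ for $c\in\F$. By naturality of $b\mapsto\hat b$,
the operator $\nabla$ commutes with the action of $R$.

\smallskip
\emph{Step 2: operators on $Z$.}
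For $b=\sum b_j\in H\otimes M$, with $b_j\in H\otimes M_j$, put $b(s)=\sum s^jb_j$. The
component of $(sa+\varepsilon)\wedge b(s)$ in degree $j$ is
$s^{j+1}(a\wedge b_j+\varepsilon\wedge b_{j+1})$. So $b(s)\in Z^1(M(s))$ for all
$b\in Z$. If $s\neq0$, then $x_0$ acts on $M(s)$ by the invertible scalar $s$. Therefore
every cocycle is uniquely the sum of a coboundary and an element $b(s)$ with
$b\in Z\otimes\F$.

Consider the sets
\[
\Sigma=\{u+it:\ i\in\Z_{>0}\},\qquad\Sigma'=\{-u+it:\ i\in\Z_{>0}\},
\]
on which $\partial$ takes the values $1$ and $-1$, respectively. For
$s\in\Sigma\cup\Sigma'$, define $E_s\in\End(Z)\otimes\F$ by
\begin{equation}\label{eq:Es}
\nabla\bigl(b(s)\bigr)=\frac{\partial s}{s}\,(E_sb)(s)+\text{coboundary},\qquad b\in Z .
\end{equation}
For $w\in R_1$ we have $(wb)(s)=s^{-1}w\cdot b(s)$. Applying $\nabla$ to this equality
shows that $E_s$ satisfies \eqref{eq:leibniz}.

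\smallskip
\emph{Step 3: differentiating products.}
Let $s\in\Sigma$ and $s'\in\Sigma'$, so that $s''=s+s'$ is a non-zero element of $\C t$.
Put $Q=M(s)\otimes M(s')$, and let $b,b'\in Z$. The vector
$\phi\bigl(b(z)\wedge b'(s''-z)\bigr)$ is a polynomial in $z$. By Lagrange interpolation,
there are finitely many $z_h\in\C t$ and $c_h\in\F$ such that
\begin{equation}\label{eq:lagrange}
\phi\bigl(b(s)\wedge b'(s')\bigr)=\sum_hc_h\,\phi\bigl(b(z_h)\wedge b'(s''-z_h)\bigr).
\end{equation}
The cocycles on the right have entries in $\C[[t]]$, and so do the corresponding group
cocycles. Thus $\partial$ kills both.

Transfer \eqref{eq:lagrange} to $H^2(G,Q)$ by Lemma \ref{lem:cup}, apply $\partial$, and
transfer the result back. Modulo $B^2(Q)$, we obtain
\[
\phi\bigl(\nabla b(s)\wedge b'(s')+b(s)\wedge\nabla b'(s')\bigr)\equiv
\sum_h(\partial c_h)\,\phi\bigl(b(z_h)\wedge b'(s''-z_h)\bigr).
\]
The right side is also the result of applying $\partial$ directly to
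\eqref{eq:lagrange}. The product of a coboundary and a cocycle lies in $B^2(Q)$. So
\eqref{eq:Es} yields, modulo $B^2(Q)$,
\begin{equation}\label{eq:product}
\partial\,\phi\bigl(b(s)\wedge b'(s')\bigr)\equiv
\frac{\phi\bigl((E_sb)(s)\wedge b'(s')\bigr)}{s}-
\frac{\phi\bigl(b(s)\wedge(E_{s'}b')(s')\bigr)}{s'} .
\end{equation}

Let $\kappa$ be admissible. Pairing with
\[
\kappa(s''a+\varepsilon_1+\varepsilon_2)=\kappa\bigl(a+(\varepsilon_1+\varepsilon_2)/s''\bigr)
\]
and then applying $\langle\ \rangle$ defines a linear functional on $K^\vee\otimes Q$. It
kills $B^2(Q)$, since $\kappa(x,\cdot)=0$. It commutes with $\partial$, since its
coefficients lie in $\C(t)$. Its value on $\phi(b(s)\wedge b'(s'))$ is $\Psi(s,s')(b,b')$, where
\[
\Psi(z,z')(b,b')=
\Bigl\langle\kappa\Bigl(a+\frac{z\varepsilon_1+z'\varepsilon_2}{z+z'}\Bigr)(b,b')\Bigr\rangle .
\]
This is a rational function of $(z,z')$ with complex coefficients, homogeneous of degree
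zero, whose denominator is a power of $z+z'$. Applying the functional to
\eqref{eq:product}, we find that the equation
\begin{equation}\label{eq:two}
\Bigl(\frac{\partial\Psi}{\partial z}-\frac{\partial\Psi}{\partial z'}\Bigr)(b,b')=
\frac{\Psi(Eb,b')}{z}-\frac{\Psi(b,E'b')}{z'}
\end{equation}
holds at each point $(s,s')\in\Sigma\times\Sigma'$, with $E=E_s$ and $E'=E_{s'}$.

\smallskip
\emph{Step 4: a constant symmetric solution.}
Regard the equations \eqref{eq:two} for the given admissible elements, together with
\eqref{eq:leibniz} for $E$ and $E'$, as a linear system in the entries of $E$ and $E'$.
After multiplying the equations by suitable products of $z$, $z'$ and $z+z'$, all
coefficients are homogeneous polynomials of the same degree. By
Lemma \ref{lem:constant}, there is a pair $(E,E')$ over $\F$ which solves the system
identically in $z$ and $z'$. This is a linear condition with complex coefficients, so
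there is such a pair over $\C$.

We have $\Psi(z,z')(b,b')=-\Psi(z',z)(b',b)$. Hence $(E',E)$ is a solution too.
Averaging the two solutions, we may assume that $E=E'$. Since $\Theta_s=\Psi(s,1-s)$,
equation \eqref{eq:two} becomes \eqref{eq:ode}. \qed

\section{Sharpness of the results}\label{sec:examples}

\subsection{Reduced resonance without decomposition}
The following family shows that (c) does not imply (b) in general, and that the error
in Theorem \ref{thm:main}(3) can be a polynomial of any degree.

\begin{example}\label{ex:six}
Fix $r\geq1$. Let $A$ have basis $a_1,\dots,a_r$. Let $B=B_1\oplus\dots\oplus B_r$, where
$\dim B_i=4$, and choose non-degenerate elements $\eta_i\in\bw^2B_i$. Set
\[
P=A\oplus B,\qquad V^\vee=P\oplus\kk f,\qquad
K^\perp=(A\wedge B)\oplus\operatorname{span}\{a_i\wedge f+\eta_i\}.
\]
Write $V=A^\vee\oplus B^\vee\oplus\kk y$, and let $\alpha_1,\dots,\alpha_r$ be the dual
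basis of $A^\vee$. By exactness of the Koszul complex, $W$ is generated by the classes
$[v,w]\in\bw^2V/K$, subject to the Jacobi relations
\[
v\,[v',v'']+v'\,[v'',v]+v''\,[v,v']=0 .
\]
Put $h_i=[\alpha_i,y]$. For $\beta,\beta'\in B^\vee$ we have
$[\alpha_i,\alpha_j]=[\beta,y]=0$ and $[\beta,\beta']=\sum_i\eta_i(\beta,\beta')h_i$.

The map $B^{\oplus r}\to\bw^3B$ given by $(b_i)\mapsto\sum b_i\wedge\eta_i$ is injective.
Dually, the Jacobi relations for triples in $B^\vee$ give $\beta h_i=0$ for all $\beta$ and $i$.
The triples $(y,\beta,\beta')$, $(y,\alpha_i,\beta)$ and $(y,\alpha_i,\alpha_j)$ give, in turn,
\[
yh_i=0,\qquad y[\alpha_i,\beta]=\beta h_i=0,\qquad\alpha_ih_j=\alpha_jh_i .
\]
Thus $yW=0$. On the other hand $P\subseteq\RR(V,K)$, because $A\wedge B\subseteq K^\perp$.
So $\Ann W=(y)$, and the resonance scheme is the reduced hyperplane $P$.

The kernel $N$ of $\Pi$ is generated by the $h_i$. By the relations above, it is a quotient
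of the ideal $I=(\alpha_1,\dots,\alpha_r)$ of $\kk[\alpha_1,\dots,\alpha_r]$, with the
generators placed in degree zero. If $0\neq a=\sum c_ia_i\in A$, then $\ol C_a$ contains
$a$ and $B$. Hence $a\wedge f+\sum c_i\eta_i$ violates \eqref{eq:locsep}, and $N_a\neq0$.
As $I$ is torsion-free of rank one, it follows that $N\cong I$. Therefore
\[
\dim W_q(V,K)=\dim W_q(\ol V,\ol K)+\binom{q+r}{r-1}\qquad\text{for all }q\geq0 .
\]
For $r=1$ we have $\dim V=6$, and $\ol K=\bw^2B^\vee$ has dimension $6$. So the bound in
Theorem \ref{thm:main}(2) cannot be improved. By Theorem \ref{thm:groups}, none of these
pairs $(V,K)$ comes from a $1$-formal group.
\end{example}

\subsection{Decomposition without separability}
The converse in \cite[Theorem 1.1(2)]{AFRS1} fails as soon as the cup product has rank
one on a component, even for $1$-formal groups with irreducible resonance.

\begin{example}\label{ex:surface}
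Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\geq2$, and let
\[
G=\bigl(H^1(\Gamma,\Z)\oplus\Z\bigr)\rtimes\Gamma,\qquad
\gamma\cdot(w,c)=(w,c+w(\gamma)).
\]
The group $\Gamma$ is $1$-formal, and its action is unipotent and factors through its
abelianization. So the Malcev Lie algebra of $G$ is the completion of the graded Lie algebra
\[
\mathfrak g=\operatorname{span}\{y_1,\dots,y_{2g},z\}\rtimes\hh(\Gamma).
\]
Here the first factor is abelian, $z$ is central, $[x_i,y_j]=\delta_{ij}z$, and
$\hh(\Gamma)$ has generators $x_1,\dots,x_{2g}$ and one relation
$\sum_i[x_{2i-1},x_{2i}]=0$.

We claim that $\mathfrak g$ is presented by the quadratic relations
\[
\sum_i[x_{2i-1},x_{2i}]=0,\qquad [y_i,y_j]=[x_i,y_j]=0,\qquad [x_i,y_i]=[x_j,y_j]
\qquad(i\neq j).
\]
It is enough to check that they force $z=[x_i,y_i]$ to be central. Each $y_j$ commutes with
$x_i$ and $y_i$ for $i\neq j$, hence with $z$. Bracketing the first relation with $y_{2i}$
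and with $y_{2i-1}$ gives $[x_{2i-1},z]=[x_{2i},z]=0$. This proves the claim.

Thus $G$ is $1$-formal, and $K$ is spanned by these relations. If $e_i,f_i$ is the basis
dual to $x_i,y_i$ and $P=H^1(\Gamma,\C)$ is the span of the $e_i$, then
\[
K^\perp=\bigl(K^\perp\cap\bw^2P\bigr)\oplus\C\omega,\qquad\omega=\sum_ie_i\wedge f_i .
\]
The tensor $\sum e_i\otimes f_i$ has rank $2g>2$. So all decomposable elements of
$K^\perp$ lie in $\bw^2P$, and $\RR(G)=\RR(\Gamma)=P$. The element $\omega$ shows that $P$
is not separable. It is locally separable by Remark \ref{rem:special}(2). Hence
$\Rproj(G)$ is reduced, and $\theta_q(G)=\theta_q(\Gamma)$ for $q\gg0$.
\end{example}

\end{document}
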